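\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\Cat}{\mathrm{Cat}}

\title[Counting positive integral points by hand]{Counting positive integral points on acyclic cluster varieties by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
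We give a short proof, with no computer calculation, of Zhang's theorem on the number of positive integral points of the cluster variety of a generalized Cartan matrix. It includes the Fontaine--Plamondon counts of $4400$ friezes of type $E_7$ and $26952$ friezes of type $E_8$. In place of an exhaustive search, we prove one inequality for the boundary row of a frieze with no entry equal to $1$, and apply it at the largest term of that row.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Conway--Coxeter frieze always contains a $1$, because continuants of integers that are at least $2$ grow with their length. In this paper, we show that the same convexity is strong enough to classify the friezes without a $1$ in every Dynkin type. This gives a proof of the main theorem of Zhang \cite{zhang} in which every step can be checked by hand.

\subsection*{Counting positive integral points}
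Write $\N$ for the positive integers. Given an $n\times n$ symmetrizable generalized Cartan matrix $C=(C_{k,l})$, let $Y_1(C)(\N)$ be the set of solutions $(x,y)\in\N^{2n}$ of
\begin{equation}\label{eq:variety}
  x_ky_k=\prod_{l<k}x_l^{-C_{l,k}}+\prod_{l>k}x_l^{-C_{l,k}}
  \qquad(1\le k\le n).
\end{equation}
Let $t_C$ be the least principal minor of $C$, so that $t_C\ge1$ exactly when $C$ has finite type.

\begin{maintheorem}[Zhang \cite{zhang}]\label{thm:main}
Let $C$ be a symmetrizable generalized Cartan matrix.
\begin{enumerate}
\item If $t_C\le0$, then $Y_1(C)(\N)$ is infinite.
\item If $t_C\ge1$, then $Y_1(C)(\N)$ is finite. Its size is the product, over the indecomposable components of $C$, of the numbers in the last column of Table~1.
\end{enumerate}
\end{maintheorem}

The difficulty lies in types $E_7$ and $E_8$. The proof in \cite{zhang}, which is the only one we know of, sharpens a bound of Muller \cite{muller} and then lists the $E_8$ solutions with coordinates up to about $1.7\cdot10^{10}$. That search ran for dozens of hours on $64$ GPUs and $1000$ CPU cores. The counts in the other types are taken there from earlier papers. The proof below needs no height bound and no search, and it assumes no earlier theorem on the finiteness or the number of friezes.

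\subsection*{Counting positive integral friezes}
Friezes were introduced in type $A_n$ by Coxeter \cite{coxeter}, and in other types by Caldero--Chapoton \cite{caldero-chapoton} and Assem--Reutenauer--Smith \cite{ars}. They are in bijection with the points of $Y_1(C)(\N)$ by work of de Saint Germain--Huang--Lu \cite{dhl}. They were counted in type $A_n$ by Conway--Coxeter \cite{conway-coxeter}, in type $D_4$ by Morier-Genoud--Ovsienko--Tabachnikov \cite{mgot}, and in types $B_n$, $C_n$, $D_n$ and $G_2$ by Fontaine--Plamondon \cite{fontaine-plamondon}, who conjectured the remaining numbers. Cuntz--Plamondon \cite[Appendix B]{bfgst} settled $E_6$ and $F_4$ by bounding the entries.

Call a frieze \emph{reduced} if none of its entries is $1$. Gunawan--Muller \cite{gunawan-muller} showed that the enumeration comes down to the reduced friezes, and they deduced the following list from the known and conjectured counts. We prove the list directly and obtain the counts from it. Let $d(n)$ be the number of divisors of $n$.

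\begin{maintheorem}\label{thm:reduced}
The number of reduced friezes of a connected Dynkin type is $d(n)-2$ in type $D_n$, four in type $E_8$, one in type $G_2$, and one in type $B_n$ when $n+1$ is a square. In all other cases it is zero.
\end{maintheorem}

The new part of this paper is the proof of Theorem \ref{thm:reduced} in types $E_6$, $E_7$ and $E_8$, in Sections \ref{sec:identities}--\ref{sec:largest}. Its ingredients are:
\begin{itemize}
\item a solution of the three-term recurrence of the boundary row whose terms can be read off from the frieze in two ways (Lemma \ref{lem:chain});
\item an inequality obtained by comparing this solution with a continuant (Proposition \ref{prop:key}); and
\item a divisibility argument at the largest term of the boundary row.
\end{itemize}
The other steps use known ideas, and we include the short proofs:
\begin{itemize}
\item the bijection of \cite{dhl} (Proposition \ref{prop:correspondence});
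\item the reduction of \cite{gunawan-muller}, which we put in the form of the Fomin--Zelevinsky recursion for counting clusters \cite{fz-y} (Proposition \ref{prop:recursion}); and
\item the logarithmic averaging of \cite{ars}, also used in \cite{muller}, which gives Theorem \ref{thm:main}(1).
\end{itemize}
Apart from the classification of Cartan matrices, we quote only the standard facts on cluster algebras of finite type stated in Theorem \ref{thm:cluster}. The proof of Theorem \ref{thm:reduced} does not use them.

\begin{remark*}
The description of rows by continuants goes back to \cite{coxeter}. The reordering of the boundary row that we use in type $E_8$ is suggested by the $2$-friezes studied in \cite{mgot}, which also appear in \cite[Appendix B]{bfgst}.
\end{remark*}

\section{Friezes and affine varieties}

\subsection{Positive integral friezes}
A \emph{frieze} for $C$ is an array of positive integers $F_{k,i}$, with rows $1\le k\le n$ and columns $i\in\Z$, that satisfies the mesh relations
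\begin{equation}\label{eq:mesh}
  F_{k,i}F_{k,i+1}=1+\prod_{l<k}F_{l,i+1}^{-C_{l,k}}\prod_{l>k}F_{l,i}^{-C_{l,k}}.
\end{equation}
Any one column determines the frieze.

\begin{proposition}[\cite{dhl}]\label{prop:correspondence}
Setting $x_k=F_{k,0}$ gives a bijection between the friezes for $C$ and $Y_1(C)(\N)$.
\end{proposition}

\begin{proof}
The system \eqref{eq:variety} imposes on $x\in\N^n$ one divisibility condition at each node. Suppose that the condition at node $1$ holds, and write $x_1x_1'=1+\prod_{l>1}x_l^{-C_{l,1}}$. If $k$ is adjacent to $1$, then $x_1x_1'\equiv1\pmod{x_k}$. Hence, for every $k>1$ and all integers $P$ and $Q$,
\[
  x_k\mid x_1^{-C_{1,k}}P+Q\iff x_k\mid P+(x_1')^{-C_{1,k}}Q.
\]
So replacing $x_1$ by $x_1'$ and moving node $1$ to the end of the order replaces each condition by an equivalent one. This step is reversible. Starting from a point and repeating the step in both directions, we obtain positive integers satisfying \eqref{eq:mesh}. Conversely, starting from column $0$ of a frieze, the condition at node $k$ holds after $k-1$ steps by \eqref{eq:mesh}, so it held at the start.
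\end{proof}

Friezes for a decomposable matrix are tuples of friezes for its components. A Dynkin diagram has no cycles, so reordering its nodes only shifts the rows of a frieze against one another. We may therefore use any convenient order in finite type.

\subsection{Reduction to smaller types}
Let $C$ have finite type and Dynkin diagram $\Delta$. Let $\cala(\Delta)$ be the cluster algebra over $\Z$ with trivial coefficients, initial cluster $x_1,\dots,x_n$, and initial exchange relations \eqref{eq:variety}. Two cluster variables are \emph{compatible} if they lie in a common cluster. A \emph{cluster monomial} is a monomial in the variables of one cluster. Write $\Delta\setminus k$ for the diagram with node $k$ deleted, and $h$ for the Coxeter number when $\Delta$ is connected.

\begin{theorem}\label{thm:cluster}
The following hold in finite type.
\begin{enumerate}
\item Each cluster variable is a Laurent polynomial over $\Z$ in each cluster \cite{fz-1}.
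\item The solution of \eqref{eq:mesh} in rational functions with column $0$ equal to $(x_1,\dots,x_n)$ consists of cluster variables. If $\Delta$ is connected, it has period $h+2$, and each cluster variable occurs exactly twice in $h+2$ consecutive columns \cite{fz-y,fz-2,fz-4}.
\item Setting $x_k=1$ maps the other cluster variables compatible with $x_k$ bijectively onto the cluster variables of $\cala(\Delta\setminus k)$ \cite{fz-y,fz-2}.
\item The number $\kappa(\Delta)$ of clusters is multiplicative over components. For connected $\Delta$, it is given in Table~1 and satisfies $n\kappa(\Delta)=\frac{h+2}{2}\sum_k\kappa(\Delta\setminus k)$ \cite[Section 3]{fz-y}.
\item The cluster monomials form a $\Z$-basis of $\cala(\Delta)$ with nonnegative structure constants \cite{sherman-zelevinsky,cerulli,cerulli-labardini,felikson-tumarkin}.
\end{enumerate}
\end{theorem}

By (1) and (2), evaluation at column $0$ of a frieze $F$ is a ring homomorphism on $\cala(\Delta)$ that sends the cluster variables to the entries of $F$.

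\begin{lemma}[\cite{gunawan-muller}]\label{lem:ones}
Two cluster variables that both take the value $1$ on a frieze are compatible.
\end{lemma}

\begin{proof}
Expand their product in cluster monomials. Each of these has value at least $1$, so by (5) the product is a single monomial in some cluster. By (1), both variables are then Laurent monomials in that cluster. A negative exponent would contradict (1) in an adjacent cluster, since an exchange binomial is not a unit. So both are monomials in that cluster, and they belong to it by linear independence.
\end{proof}

Let $\nu(F)$ be the number of cluster variables with value $1$ on $F$, and put
\[
  N_\Delta(s):=\sum_Fs^{\nu(F)}.
\]
This is multiplicative over components, $N_\Delta(1)$ counts all friezes, and $N_\Delta(0)$ counts the reduced ones. By (2), it does not depend on the order of the nodes.

\begin{proposition}\label{prop:recursion}
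Let $\Delta$ be connected. If $\Delta$ has finitely many reduced friezes and each $\Delta\setminus k$ has finitely many friezes, then $\Delta$ has finitely many friezes, and
\begin{equation}\label{eq:recursion}
  N_\Delta'(s)=\frac{h+2}{2}\sum_{k=1}^nN_{\Delta\setminus k}(s).
\end{equation}
\end{proposition}

\begin{proof}
When $x_k=1$, the $k$-th equation of \eqref{eq:variety} defines $y_k$, and the others are the equations for $\Delta\setminus k$. So the friezes $F$ with $F_{k,0}=1$ correspond to the friezes $\bar F$ of type $\Delta\setminus k$. Lemma \ref{lem:ones} and Theorem \ref{thm:cluster}(3) give $\nu(F)=\nu(\bar F)+1$. By translation, the same holds in every column. Now sum $s^{\nu(F)-1}$ over the finitely many triples $(F,k,i)$ with $F_{k,i}=1$ and $1\le i\le h+2$. The sum is $(h+2)\sum_kN_{\Delta\setminus k}(s)$, and each $F$ occurs in $2\nu(F)$ triples.
\end{proof}

\section{Classification of reduced friezes}\label{sec:reduced}

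In this section, we prove Theorem \ref{thm:reduced}. All friezes in it are reduced.

\subsection{Continuants and the types $A_n$ and $D_n$}
For a sequence $a=(a_i)_{i\in\Z}$, the \emph{continuant} $a[i,j]$ is the tridiagonal determinant with diagonal $a_i,\dots,a_j$ and with $1$'s beside the diagonal. We set $a[i,i-1]=1$ and $a[i,i-2]=0$. For $j\ge i$, we have the classical identities
\begin{gather}
  a[i,j]=a_i\,a[i+1,j]-a[i+2,j]=a_j\,a[i,j-1]-a[i,j-2],\label{eq:expand}\\
  a[i,j]\,a[i+1,j+1]=1+a[i+1,j]\,a[i,j+1].\label{eq:unimodular}
\end{gather}
Suppose that all $a_i\ge2$. The recurrence
\begin{equation}\label{eq:recurrence}
  f_{k-1}+f_{k+1}=a_kf_k
\end{equation}
says that the second difference of $f$ at $k$ is $(a_k-2)f_k$. So a solution is convex wherever it is positive, and if $0<f_k\le f_{k+1}$, then $f$ is nondecreasing from $k$ on. In particular,
\begin{equation}\label{eq:growth}
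  a[i,j]-a[i,j-1]\ge a_i-1\ge1\qquad(j\ge i),
\end{equation}
and symmetrically $a[i,j]>a[i+1,j]$.

Order the nodes along an arm of a simply laced diagram from the leaf inwards, and let $a_{i+1}$ be the entry of the leaf in column $i$. By \eqref{eq:unimodular}, the mesh relations along the arm say that its $\ell$-th node has the entry $a[i+1,i+\ell]$ in column $i$.

\subsubsection*{Type $A_n$}
The mesh relation at the last node gives $a[1,n+1]=1$, which contradicts \eqref{eq:growth}. So there are no reduced friezes.

\medskip
The diagrams $D_n$ and $E_n$ have three arms. Counting the branch node in each, these have $m$, $m'$ and $2$ nodes, where $(m,m')=(n-2,2)$ for $D_n$ and $(m,m')=(n-3,3)$ for $E_n$. Put the branch node last. A reduced frieze is then a triple of sequences $a,b,c$ of integers at least $2$ such that, for all $i$,
\begin{equation}\label{eq:star}
\begin{gathered}
  z_i:=a[i+1,i+m]=b[i+1,i+m']=c_{i+1}c_{i+2}-1,\\
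  z_iz_{i+1}=1+a[i+2,i+m]\;b[i+2,i+m']\;c_{i+2}.
\end{gathered}
\end{equation}
Any statement proved for all such triples remains true when all indices are shifted by the same amount. Comparing \eqref{eq:star} with \eqref{eq:unimodular} on each arm gives
\begin{equation}\label{eq:overflow}
  a[1,m+1]=b[2,m']\,c_2,\qquad b[1,m'+1]=a[2,m]\,c_2,\qquad c[1,3]=a[2,m]\,b[2,m'].
\end{equation}

\subsubsection*{Type $D_n$}
Here $a[0,m]\,a[1,m+1]=b_1c_1b_2c_2=(z_0+1)^2$. By \eqref{eq:growth}, the two factors on the left are at least $z_0+1$ and $z_0+a_1-1$. Hence $a_1=2$, and by shifting all $a_i=2$. The equations \eqref{eq:star} now read $b_ib_{i+1}=c_ic_{i+1}=b_ic_i=n$. Their solutions correspond to the divisors $b_1$ of $n$ other than $1$ and $n$, so there are $d(n)-2$ of them.

\subsection{Identities in type $E_n$}\label{sec:identities}
From now on, $m'=3$ and $m\in\{3,4,5\}$. The system \eqref{eq:star} is also invariant under the \emph{reflection}
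\[
  a_i\mapsto a_{m+1-i},\qquad b_i\mapsto b_{4-i},\qquad c_i\mapsto c_{3-i},\qquad z_i\mapsto z_{-i}.
\]

\begin{example}[The reduced friezes of type $E_8$]\label{ex:E8}
Let $m=5$ and take the sequences of period $4$ with
\[
  (a_1,\dots,a_4)=(2,2,3,3),\quad(b_1,\dots,b_4)=(4,3,3,4),\quad(c_1,\dots,c_4)=(6,5,6,7).
\]
All three arms give $(z_0,\dots,z_3)=(29,29,41,41)$. The second line of \eqref{eq:star} holds because
\[
  29^2=1+21\cdot8\cdot5,\qquad29\cdot41=1+18\cdot11\cdot6,\qquad41^2=1+16\cdot15\cdot7.
\]
This known frieze (see \cite{gunawan-muller}) has four distinct translates.
\end{example}

Define
\[
  g_i:=a_ia_{i+m+1}-b_{i+2}.
\]

\begin{lemma}\label{lem:identities}
We have
\begin{align}
  a_0\,b[2,3]&=b_2c_1+c_3,\label{eq:I1}\\
  a_0c_2&=b[1,2]+b_4,\label{eq:I2}\\
  a_0b_3-a_{m+2}&=c_1=a_mb_0-a_{-2},\label{eq:I3}\\
  g_0b_1&=a_{-1}a_0-1+b_4.\label{eq:I4}
\end{align}
\end{lemma}

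\begin{proof}
Write $z=z_0$, $q=b[1,2]$, $q'=b[2,3]$, $r=a[1,m-1]$ and $r'=a[2,m]$. Then $c_1c_2=z+1$ and $qq'=b_2z+1$. Expanding \eqref{eq:overflow} and its reflection by \eqref{eq:expand} gives
\begin{equation}\label{eq:linear}
  a_0z=c_1q+r',\quad b_0z=c_1r+q',\quad b_4z=c_2r'+q,\quad c_3z=q'r'+c_1.
\end{equation}
Multiplying the first of these by $q'$ and by $c_2$, we get \eqref{eq:I1} and \eqref{eq:I2}:
\[
  a_0q'z=c_1(b_2z+1)+(c_3z-c_1),\qquad a_0c_2z=(z+1)q+(b_4z-q).
\]
The reflection of \eqref{eq:I2}, shifted by $1$, is $a_{m+2}c_2=b[3,4]+b_1$. Since $b_3q=z+b_1$,
\[
  a_0b_3c_2=b_3(q+b_4)=(z+1)+(b[3,4]+b_1)=(c_1+a_{m+2})c_2.
\]
This is the first half of \eqref{eq:I3}. Its reflection is $a_{m+1}b_1=c_2+a_{-1}$, and shifting this by $-1$ gives the second half. Multiplying it instead by $a_0$ and using \eqref{eq:I2} gives \eqref{eq:I4}.
\end{proof}

These identities are consecutive steps of a single recurrence.

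\begin{lemma}\label{lem:chain}
There is a solution $f$ of \eqref{eq:recurrence} with the following values.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccccc}
  k&-1&0&1&2&3&4\\\hline
  f_k&b_2c_1&b[2,3]&c_3&b_5&a_{m+4}&g_3\\
  f_{m+2-k}&b_3c_3&b[2,3]&c_1&b_0&a_{-2}&g_{-2}
\end{array}
\]
\end{lemma}

\begin{proof}
Define $f$ by $f_0=b[2,3]$ and $f_1=c_3$. The rest of the first row follows from \eqref{eq:I1}, from \eqref{eq:I2} shifted by $1$, from \eqref{eq:I3} shifted by $2$, and from the definition of $g_3$. Next,
\[
  c_2f_k=a[1,k-1]+a[k+1,m+1]\qquad(0\le k\le m+2),
\]
because both sides satisfy \eqref{eq:recurrence} and they agree at $k=0,1$ by \eqref{eq:overflow} and \eqref{eq:star}. So the shifted reflection $a_i\mapsto a_{m+2-i}$, $b_i\mapsto b_{5-i}$, $c_i\mapsto c_{4-i}$ sends $f_k$ to $f_{m+2-k}$. It turns the first row into the second.
\end{proof}

Since $m\le5$, the two rows overlap. Comparing them and shifting, we find for all $i$ that
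\begin{equation}\label{eq:closing}
\begin{aligned}
  E_6:&\quad b_i=a_{i+7}=a_{i-7},\\
  E_7:&\quad g_i=b_{i-3}\ \text{ and }\ a_{i+10}=a_i,\\
  E_8:&\quad g_i=a_{i+11}=a_{i-5}.
\end{aligned}
\end{equation}
In particular, $a$ has period $14$, $10$ or $16$.

\subsection{The main inequality}

\begin{proposition}\label{prop:key}
Every reduced frieze of type $E_6$, $E_7$ or $E_8$ satisfies
\begin{equation}\label{eq:key}
  (a_1-1)(g_0-a_0)\le a_{m+1}-2.
\end{equation}
\end{proposition}

\begin{proof}
In the notation of \eqref{eq:linear}, the growth of continuants gives
\[
  c_1r=b_0z-q'>(b_0-1)z>(b_0-1)(a_m-1)r.
\]
After dividing by $r$ and shifting by $3$, we see that $c_4\ge b_3$, with equality only if $a_{m+3}=2$.

Now consider the solution $e_k:=f_k-a[3,k-1]$ of \eqref{eq:recurrence}, defined for $k\ge2$. By Lemma \ref{lem:chain},
\[
  e_2=b_5,\qquad e_3=a_{m+4}-1,\qquad e_4=g_3-a_3,
\]
and
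\[
  e_{m+3}=b_3c_3-z_2=1-c_3(c_4-b_3)\le1.
\]
Shifted by $3$, the inequality \eqref{eq:key} says that $(a_4-1)e_4<e_3$. Suppose that this fails. Since $e_3>0$, we then have $0<e_4\le e_5$, and convexity gives
\[
  1\le e_4\le e_5\le\dots\le e_{m+3}\le1.
\]

It remains to exclude equality throughout. In that case the recurrence gives $a_5=\dots=a_{m+2}=2$, and $c_4=b_3$ gives $a_{m+3}=2$. Put $\alpha=a_4$. Then $e_3=\alpha-1$, so $a_{m+4}=\alpha$ and $b_5=a_3(\alpha-1)-1\ge2\alpha-3$. Computing on the arm $a$, we get
\[
  z_3=z_4=m(\alpha-1)+1\le5\alpha-4.
\]
On the arm $b$, we have $z_3=b_4\,b[5,6]-b_6$ and $z_4=b_7\,b[5,6]-b_5$. As $b_5$ and $b_6$ are smaller than $b[5,6]$, they have a common value $\beta$. If $\beta\ge3$, then $\alpha\le\beta$ and $z_3\ge2(\beta^2-1)-\beta\ge5\beta-2$, which is too large. So $\alpha=\beta=2$ and $z_3=m+1=3b_4-2$. This forces $z_3=4$, and then $c_4c_5=5$ is impossible.
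\end{proof}

Whatever the sign of $g_0-a_0$, it follows from \eqref{eq:key} that $g_0-a_0\le a_{m+1}-2$. Moreover, $g_0+b_2=a_0a_{m+1}\ge2(a_0+a_{m+1}-2)$. Hence
\begin{equation}\label{eq:weak}
  g_0\le a_0+a_{m+1}-2\le b_2.
\end{equation}

\subsection{The largest term of the boundary row}\label{sec:largest}
Let $M=\max_ia_i$.

\subsubsection*{Type $E_6$}
By \eqref{eq:closing} and \eqref{eq:weak}, we have $(a_i-2)+(a_{i+4}-2)\le a_{i+9}-2$. Summing over a period shows that all $a_i=2$. Then $c_1c_2=z_0+1=5$, which is impossible.

\subsubsection*{Type $E_7$}
By \eqref{eq:closing} and \eqref{eq:weak},
\[
  a_0+a_5-2\le b_2=g_5\le a_5+a_0-2.
\]
So $b_{i+2}=g_i=a_i+a_{i+5}-2$ for all $i$. Substituting this into the definition of $g_i$ and into \eqref{eq:key} gives
\[
  (a_i-2)(a_{i+5}-2)=0,\qquad(a_i-2)(a_{i+4}-2)=0.
\]
In particular, $b_0=\max(a_{-2},a_3)\le M$. Shift so that $a_0=M$. Then $a_4=2$ and $a_6=a_{-4}=2$, so \eqref{eq:I3} gives
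\[
  2M-2\le Mb_3-2=2b_0-a_{-2}\le2M-2.
\]
Thus $a_{-2}=2$ and $a_3=b_0=M$. The same argument, started at $a_3$, gives $a_6=M$, and so $M=2$. Now all $a_i$ and $b_i$ equal $2$, and the two arms give $z_0=5$ and $z_0=4$. So there are no reduced friezes.

\subsubsection*{Type $E_8$}
We reorder the boundary row by setting, for $j\in\Z/16\Z$,
\[
  u_j:=a_{11j},\qquad w_j:=u_{j-1}u_{j+1}-u_j.
\]
Then $a_i=u_{3i}$, and \eqref{eq:closing} gives $g_i=u_{3i+1}$ and $b_i=w_{3i-5}$. Shifts and reflections of the frieze realize all the substitutions $j\mapsto j_0\pm j$. After a shift, \eqref{eq:I4} and \eqref{eq:I3} become
\begin{align}
  w_8&=u_2w_{-1}-u_{-2}u_1+1,\label{eq:w8}\\
  u_9&=u_4w_8-u_3w_{-1}+u_{-2}.\label{eq:u9}
\end{align}

\begin{lemma}\label{lem:rise}
If either of $u_{j+1}-u_j$ and $u_{j+2}-u_{j+3}$ is positive, then they are equal. In that case they equal $1$, unless $u_j=u_{j+3}=2$.
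\end{lemma}

\begin{proof}
Take $j=0$ and call the two differences $\delta$ and $\delta'$. The inequality \eqref{eq:key} reads $(u_3-1)\delta\le u_2-2$. We rewrite it, and its image under $j\mapsto3-j$, as
\[
  (u_3-1)(\delta-1)\le\delta'-1,\qquad(u_0-1)(\delta'-1)\le\delta-1.
\]
Both claims follow, since $u_0,u_3\ge2$.
\end{proof}

The sequence $u$ is not constant, for then \eqref{eq:w8} would give $M\mid1$. So it has a \emph{peak}, by which we mean an index $j$ with $u_{j-1}<u_j=M$. Take any peak and shift it to $0$.

\emph{Case $u_1<M$.}
Lemma \ref{lem:rise} with $j=-1$ and $j=-2$ gives $u_1>u_2$ and $u_{-1}>u_{-2}$. So $u_{\pm1}>2$, and the second part of the lemma gives
\[
  (u_{-2},\dots,u_2)=(M-2,\,M-1,\,M,\,M-1,\,M-2).
\]
In particular, $M\ge4$. Put $W=w_{-1}=M^2-3M+1$, which exceeds $M$. By \eqref{eq:w8}, we have $w_8=(M-3)W$. By \eqref{eq:u9}, we have $u_9\equiv M-2\pmod W$, and so $u_9=M-2$. The reflection $j\mapsto-j$ gives $u_7=M-2$ as well. But then $W\le w_8<u_7u_9=(M-2)^2<W$. So this case does not occur.

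\emph{Case $u_1=M$.}
Lemma \ref{lem:rise} with $j=-1$ shows that $u_{-1}$ and $u_2$ have a common value $L<M$. If $u_{-2}>u_3$, apply the reflection $j\mapsto1-j$, so that $u_{-2}\le u_3$. Lemma \ref{lem:rise} with $j=-2$ gives $L\le u_{-2}$. Put
\[
  W=Mu_{-2}-L-1\ge M(u_{-2}-1).
\]
Then $w_{-1}=W+1$, and \eqref{eq:w8} gives $w_8=(L-1)W$. So \eqref{eq:u9} becomes
\[
  u_9+u_3-u_{-2}=W\bigl((L-1)u_4-u_3\bigr).
\]
The left side is positive and less than $2M$. Therefore $u_{-2}=2$, and the second factor on the right is $1$. It follows that $L=2$, $W=2M-3$, $u_4=u_3+1$ and $u_9+u_4=2M$. Hence $u_4=M$ and $u_3=M-1$.

The reflection does not change $L$, so we have shown that every peak of every reduced frieze is preceded by a $2$. Applied to the peak at $4$, this gives $M=3$ and $u_3=2=u_{-2}$. In particular, no reflection was needed. Thus each peak begins a block $3,3,2,2$ that is followed by another peak, and $u$ repeats this block forever.

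Consequently $a$ is one of the four translates of the sequence in Example \ref{ex:E8}. It determines $b$ by \eqref{eq:closing}, and then $c$ by \eqref{eq:I3}. So there are exactly four reduced friezes of type $E_8$.

\subsection{The remaining types}
We use folding, as in \cite{fontaine-plamondon}.

\begin{proof}[End of the proof of Theorem \ref{thm:reduced}]
Order the nodes of $A_{2n-1}$, $D_{n+1}$, $E_6$ and $D_4$ from the leaves towards the middle or branch node. By \eqref{eq:mesh}, a frieze of type $C_n$, $B_n$, $F_4$ or $G_2$ is the same as a frieze of type $A_{2n-1}$, $D_{n+1}$, $E_6$ or $D_4$, respectively, in which the following arms carry equal rows: the two halves, the two short arms, the two long arms, or all three arms. So $C_n$ and $F_4$ have no reduced friezes, and neither does $B_2=C_2$. In type $B_n$ with $n\ge3$, the conditions $b_i=c_i$ and $b_ic_i=n+1$ leave one reduced frieze if $n+1$ is a square, and none otherwise. The unique reduced frieze of type $D_4$ has $a_i=b_i=c_i=2$, so $G_2$ has exactly one.
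\end{proof}

\section{Finiteness and enumeration of positive integral points}

\subsection{Finiteness and infinitude}
In finite type, Theorem \ref{thm:reduced} and Proposition \ref{prop:recursion} show by induction on the rank that there are finitely many friezes. For the converse, we follow \cite{ars}.

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Suppose that $Y_1(C)(\N)$ is finite. The point with $x=(1,\dots,1)$ gives a frieze $F$. It has finitely many translates, so it has some period $p$. Put $v_k=\sum_{i=1}^p\log F_{k,i}\ge0$. Dropping the $1$ in \eqref{eq:mesh} and multiplying over a period gives
\[
  2v_k>\sum_{l\ne k}|C_{l,k}|\,v_l\qquad(1\le k\le n).
\]
So every $v_k$ is positive, and the matrix $(v_lC_{l,k})$ is strictly diagonally dominant with positive diagonal. Its principal minors are therefore positive, and so are those of $C$. Thus $t_C\ge1$.
\end{proof}

\subsection{Enumeration}

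\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
By Proposition \ref{prop:correspondence}, we must find $N_\Delta(1)$ for connected $\Delta$. For any $\Delta$ of rank $n$, write
\[
  N_\Delta(s)=\kappa(\Delta)s^n+R_\Delta(s).
\]
By Theorem \ref{thm:cluster}(4), the polynomials $R_\Delta$ also satisfy \eqref{eq:recursion}. For connected $\Delta$, their constant terms are given by Theorem \ref{thm:reduced}.

\emph{Types $A_n$ and $C_n$.}
Induction gives $R_\Delta=0$, so the count is $\kappa(\Delta)$. Writing $\Cat_i=\frac1{i+1}\binom{2i}{i}=\kappa(A_{i-1})$, we deduce that $R_{\Gamma\sqcup A_{i-1}}=\Cat_i\,s^{i-1}R_\Gamma$ for every $\Gamma$.

\emph{Types $D_n$ and $B_n$.}
For $n\ge4$, let $R_n$ stand either for $R_{D_n}$ throughout or for $R_{B_{n-1}}$ throughout, and put $R_n=0$ for $n\le3$. In both cases \eqref{eq:recursion} reads $R_n'=n\sum_{i\ge1}\Cat_i\,s^{i-1}R_{n-i}$. Its solution is
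\begin{equation}\label{eq:classical}
  R_n(s)=\sum_{j=4}^nR_j(0)\binom{2n-j-1}{n-j}s^{n-j}.
\end{equation}
Indeed, with $k=n-j\ge1$, this amounts to
\[
  \sum_{i=1}^k\Cat_i\binom{2(k-i)+j-1}{k-i}=\binom{2k+j-1}{k-1}=\frac kn\binom{2k+j-1}{k}.
\]
The first equality counts the paths with $k$ up-steps and $k+j$ down-steps that begin with an up-step, according to when they first fall below their starting level.

In type $B_n$, we add $\kappa(B_n)=\binom{2n}{n}$ to $R_{n+1}(1)$ and obtain the sum of $\binom{2n+1-j}{n}$ over the positive squares $j\le n+1$. In type $D_n$, we have $R_j(0)=d(j)-2$ for $j\ge2$, and
\[
  \kappa(D_n)=\binom{2n-2}{n-1}+2\binom{2n-2}{n}=\binom{2n-2}{n-1}+2\sum_{j=2}^n\binom{2n-j-1}{n-j}.
\]
So the count is $\sum_{j=1}^nd(j)\binom{2n-j-1}{n-j}$.

\emph{Exceptional types.}
By \eqref{eq:classical},
\[
  R_{B_3}=1,\qquad R_{D_5}=5s,\qquad R_{D_6}=21s^2+2,\qquad R_{D_7}=84s^3+14s.
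\]
The recursion gives $R_{G_2}=1$ and $R_{F_4}=7s$. In type $E_n$, we keep the diagrams $\Delta\setminus k$ that have a component not of type $A$:
\begin{align*}
  R_{E_6}'&=7\cdot2R_{D_5}=70s,\\
  R_{E_7}'&=10\,(R_{E_6}+2sR_{D_5}+R_{D_6})=10\,(66s^2+2),\\
  R_{E_8}'&=16\,(R_{E_7}+2sR_{E_6}+5s^2R_{D_5}+R_{D_7})=16\,(399s^3+34s).
\end{align*}
Here each line is integrated before the next, with constant terms $0$, $0$ and $4$. The result is
\begin{equation}\label{eq:refined}
\begin{aligned}
  N_{E_6}(s)&=833s^6+35s^2,\\
  N_{E_7}(s)&=4160s^7+220s^3+20s,\\
  N_{E_8}(s)&=25080s^8+1596s^4+272s^2+4.
\end{aligned}
\end{equation}
At $s=1$ these are $868$, $4400$ and $26952$. Likewise $N_{F_4}(1)=105+7$ and $N_{G_2}(1)=8+1$.
\end{proof}

\begin{remark}
By \eqref{eq:refined}, a frieze of type $E_7$ takes the value $1$ on exactly $1$, $3$ or $7$ cluster variables. Faber--Nazemian \cite{faber-nazemian} recently proved this starting from Zhang's theorem. In type $E_8$, the possible numbers are $0$, $2$, $4$ and $8$.
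\end{remark}

\section*{Table 1}
The names of the types agree with \cite{zhang}: in type $B_n$ the double edge joins the end node $1$ to node $2$, with $C_{1,2}=-2$, and type $C_n$ has the transposed matrix.

\begin{center}
\small
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|c|c|c|c|c|}
\hline
Type & $h$ & Clusters $\kappa$ & Reduced friezes & $\#Y_1(C)(\N)$\\
\hline\hline
$A_n$ & $n+1$ & $\frac1{n+2}\binom{2n+2}{n+1}$ & $0$ & $\frac1{n+2}\binom{2n+2}{n+1}$\\\hline
$B_n$ & $2n$ & $\binom{2n}{n}$ & $1$ if $\sqrt{n+1}\in\Z$, else $0$ & $\sum_{j=1}^{\lfloor\sqrt{n+1}\rfloor}\binom{2n-j^2+1}{n}$\\\hline
$C_n$ & $2n$ & $\binom{2n}{n}$ & $0$ & $\binom{2n}{n}$\\\hline
$D_n$ & $2n-2$ & $\frac{3n-2}{n}\binom{2n-2}{n-1}$ & $d(n)-2$ & $\sum_{j=1}^nd(j)\binom{2n-j-1}{n-j}$\\\hline
$E_6$ & $12$ & $833$ & $0$ & $868$\\\hline
$E_7$ & $18$ & $4160$ & $0$ & $4400$\\\hline
$E_8$ & $30$ & $25080$ & $4$ & $26952$\\\hline
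$F_4$ & $12$ & $105$ & $0$ & $112$\\\hline
$G_2$ & $6$ & $8$ & $1$ & $9$\\\hline
\end{tabular}
\end{center}

\end{document}
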